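\documentclass[12pt]{amsart}

\usepackage{amsmath, amssymb}

\newcommand{\cstar}{$\mathrm{C}^*$}
\newcommand{\cO}{\mathcal O}
\newcommand{\cK}{\mathcal K}
\newcommand{\cR}{\mathcal R}
\newcommand{\bbN}{\mathbb N}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\bbR}{\mathbb R}
\newcommand{\bbC}{\mathbb C}
\newcommand{\bbF}{\mathbb F}
\newcommand{\bft}{\mathbf t}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\id}{id}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title[Coronas of simple algebras are not saturated]{Coronas of simple $\mathrm{C}^*$-algebras are not countably saturated}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that no simple, $\sigma$-unital, non-unital \cstar-algebra has a countably saturated corona. Saturation fails already for a type of degree two. We also determine the locally connected spaces $X$ for which the corona of $C_0(X)$ is countably saturated. For $n\geq 2$, the corona of $C_0(\bbR^n)$ is neither countably saturated nor countably homogeneous.
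\end{abstract}

\maketitle

Farah and Hart proved that the corona $Q(A)=M(A)/A$ of a $\sigma$-unital \cstar-algebra is countably degree-1 saturated, and deduced many of the classical properties of coronas from this one fact (\cite{FaHa}). It is then natural to ask which coronas are countably saturated in the full sense. Under the Continuum Hypothesis, a countably saturated corona of a separable algebra is determined among such coronas by its theory, and saturation is a principal source of automorphisms (see \cite{FGVV}).

Farah and Shelah found two classes of examples (\cite{FaSh}). One consists of the reduced products $\prod_n B_n/\bigoplus_n B_n$. The other consists of the coronas of $C_0(X)$, where $X$ is exhausted by compact sets whose boundaries have uniformly bounded finite cardinality. This covers $\bbR$ but leaves out $\bbR^n$ for $n\geq 2$, and nontrivial automorphisms in that case were later constructed without saturation (\cite{Vi}). In the negative direction, the Calkin algebra is neither countably quantifier-free saturated (\cite[\S 4]{FaHa}) nor countably homogeneous (\cite{FaHi}). Both proofs are $K$-theoretic, and they say nothing about an algebra such as $\cO_2\otimes\cK$. To our knowledge it has remained open whether some simple algebra has a countably saturated corona, and whether $C_0(\bbR^n)$ does for $n\geq 2$. The following theorems settle both problems (the terminology is recalled below).

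\begin{theorem}\label{T1}
Let $A$ be a $\sigma$-unital \cstar-algebra with a non-unital primitive quotient. Then $Q(A)$ is not countably degree-2 saturated. In particular, this holds if $A$ is simple and non-unital, or if $A$ is nonzero and stable.
\end{theorem}

\begin{theorem}\label{T2}
For a non-compact, locally compact, locally connected Polish space $X$ the following are equivalent.
\begin{enumerate}
\item $Q(C_0(X))$ is countably saturated.
\item $Q(C_0(X))$ is countably degree-2 saturated.
\item $X$ is a union of compact sets $L_j\subseteq \operatorname{int} L_{j+1}$, for $j\in\bbN$, such that $\sup_j|\partial L_j|<\infty$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{T3}
If $X$ is a connected, non-compact, smooth manifold of dimension at least two, then $Q(C_0(X))$ is not countably homogeneous.
\end{theorem}

By the theorem of Farah and Hart, the degree in Theorem~\ref{T1} cannot be lowered. Ultraproducts over nonprincipal ultrafilters on $\bbN$ and reduced products are countably saturated, and the relative commutants of their separable subalgebras are countably quantifier-free saturated. Hence none of these algebras is isomorphic to a corona as in Theorem~\ref{T1}. In Theorem~\ref{T2} the implication from (3) to (1) is the result of \cite{FaSh}, and we prove its converse. It follows that a connected non-compact manifold has a countably saturated corona if and only if it is one-dimensional. Our proof also bears on \cite[Question~5.1]{FaHa}, which asks whether every obstruction to quantifier-free saturation of the Calkin algebra is $K$-theoretic. We exhibit one that persists in a larger corona whose $K$-groups vanish (Proposition~\ref{P.Calkin}).

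The plan of the proof of Theorem~\ref{T3} comes from \cite{FaHi}, where part of the idea is credited to N.C.~Phillips, and the other two proofs resemble the argument there. An extension of $M_{2^\infty}$ can be trivialized on each matrix subalgebra at the cost of a finite-rank correction. The corrections cannot in general be made simultaneously, and this is visible in the relative commutant. We also arrange infinitely many corrections of which only finitely many can be made at a time. Since there is no Fredholm index to detect them, we use property~(T) in Theorem~\ref{T1} and connectedness in the other two theorems. The use of a direct sum of finite-dimensional irreducible representations of a Kazhdan group goes back to Wassermann (\cite{Wa}). Its use to control relative commutants in the Calkin algebra is due to Farah (\cite{Fa:T}), and \eqref{E.1} below is a variant of his argument. What we add is a way of linking these representations into rows inside an arbitrary primitive algebra, together with an estimate that keeps errors from accumulating along a row.

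For the logic of metric structures we refer to \cite{Muenster}. A \emph{type} over a \cstar-algebra $C$ is a set of conditions $\phi(\bar x)=r$, where $\phi$ is a formula with parameters in $C$ and the variables range over the unit ball. It is \emph{consistent} if each of its finite subsets can be satisfied in $C$ up to an arbitrarily small error. The algebra $C$ is \emph{countably saturated} if every countable consistent type is realized in~$C$. Allowing only quantifier-free formulas gives \emph{countable quantifier-free saturation}. Allowing only formulas $\|P(\bar x)\|$, where $P$ is a *-polynomial of degree at most $d$ with coefficients in $C$, gives the still weaker \emph{countable degree-$d$ saturation}. We abbreviate the condition $\|P-P'\|=0$ to $P=P'$.

Two sequences in $C$ \emph{have the same type} if every formula without parameters takes the same value on both. The algebra $C$ is \emph{countably homogeneous} if, whenever $\bar c$ and $\bar c'$ have the same type, each $y\in C$ has a counterpart $y'\in C$ such that $(\bar c,y)$ and $(\bar c',y')$ have the same type. This property follows from countable saturation.

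Let $\bbN=\{1,2,\dots\}$ and $I=\bbN\times\bbN$. The set $\{n\}\times\bbN$ is the \emph{$n$-th row}, and for $v=(n,k)$ we write $v^+=(n,k+1)$. Limits over $I$ are taken along the filter of cofinite sets. Thus a function that tends to zero on $I$ is uniformly small on all but finitely many rows.

\begin{lemma}\label{L.reps}
There are a group $\Gamma$, a finite set $S\subseteq\Gamma$ containing the identity, a constant $\kappa$, and pairwise inequivalent irreducible unitary representations $\sigma_v$ of $\Gamma$ on $\bbC^{d_v}$, for $v\in I$, with the following properties.
\begin{enumerate}
\item $d_v\leq d_{v^+}\leq 16 d_v$ for all $v$.
\item In every unitary representation $U$ of $\Gamma$, the distance from a vector $\xi$ to the space of invariant vectors is at most $\kappa\max_{s\in S}\|U_s\xi-\xi\|$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Gamma=\SL_3(\bbZ)$. It has property (T), which gives $S$ and $\kappa$ as in (2) (see \cite[Chapter~1]{BHV}). For a prime $p$, the group $\Gamma$ acts doubly transitively on the projective plane over $\bbF_p$. The functions with sum zero on this plane therefore carry an irreducible representation of dimension $p^2+p$.

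By the prime number theorem, for each $n$ there is $j_n$ such that $(2^j,2^{j+1}]$ contains at least $n$ primes whenever $j\geq j_n$. For $v=(n,k)$ let $p_v$ be the $n$-th prime in this interval for $j=j_n+k$. These primes are distinct, and $p_v<p_{v^+}<4p_v$. Let $\sigma_v$ be the representation associated with $p_v$.
\end{proof}

Fix these objects, and let $\iota_v\colon\bbC^{d_{v^+}}\to\bbC^{d_v}$ be the projection onto the first $d_v$ coordinates. A \emph{row system} on a Hilbert space $H$ consists of the following data, for $v\in I$:
\begin{itemize}
\item pairwise orthogonal closed subspaces $H_v$ of $H$, each identified with $\bbC^{d_v}\otimes K_v$ for a nonzero Hilbert space $K_v$;
\item positive contractions $\beta_v$ on $K_v$;
\item isometries $z_v\colon K_{v^+}\to K_v$ such that $\beta_vz_v=z_v$.
\end{itemize}
It determines the following contractions, for $s\in S$ and $n\in\bbN$. All of them are zero on the orthogonal complement of $\bigoplus_v H_v$.
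\begin{gather*}
b=\bigoplus_v 1\otimes\beta_v,\qquad
u_s=\bigoplus_v\sigma_v(s)\otimes\beta_v,\qquad
w=\bigoplus_v\iota_v\otimes z_v\beta_{v^+},\\
a_0=\bigoplus_n 1\otimes\beta_{(n,1)},\qquad
a_n=\bigoplus_k 1\otimes\beta_{(n,k)}.
\end{gather*}
Note that $b=u_1$, and that $w$ moves each row one step towards its beginning. We shall use the type $\bft(x)$ that consists of the conditions
\begin{enumerate}
\item[(a)] $xu_s-u_sx=0$ for $s\in S$, and $xw-wx=0$;
\item[(b)] $(x^2-x)b=0$;
\item[(c)] $xa_0=0$;
\item[(d)] $(1-x)a_n=0$ for $n\in\bbN$.
\end{enumerate}
Informally, (a) and (b) make $x$ constant along the rows, (c) makes it $0$ at the beginning of almost every row, and (d) makes it $1$ at the end of every row. Call an operator $T$ on $H$ \emph{negligible} if $\lim_v\|T|_{H_v}\|=0$.

\begin{lemma}\label{L.omit}
For a row system on $H$, there is no contraction $x\in B(H)$ such that the left-hand sides of all conditions in $\bft(x)$ are negligible.
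\end{lemma}

\begin{proof}
Suppose that $x$ is such a contraction. For a linear map $T\colon\bbC^{d_v}\to H$ let $\|T\|_2=(d_v^{-1}\Tr(T^*T))^{1/2}$. For $\eta\in K_v$ define $V_\eta\colon\bbC^{d_v}\to H$ by $V_\eta\xi=\xi\otimes\eta$, so that $\|V_\eta\|_2=\|\eta\|$. Put
\[
m_v=\sup\{\|xbV_\eta\|_2:\eta\in K_v,\ \|\eta\|\leq 1\}.
\]
From now on $\eta$ ranges over the unit ball. We write $T\approx T'$ if $\|T-T'\|_2$ has a bound that is independent of $\eta$ and tends to zero as $v\to\infty$. In particular $TV_\eta\approx 0$ for each fixed negligible $T$.

Let $H'=\bigoplus_v H_v$ and $U_g=\bigoplus_v\sigma_v(g)\otimes 1$, so that $u_s=U_sb$. For each $v$, the formula $T\mapsto U_gT\sigma_v(g)^{-1}$ defines a unitary representation of $\Gamma$ on the Hilbert space of maps from $\bbC^{d_v}$ to $H'$. By Schur's lemma its invariant vectors are exactly the maps $V_\zeta$ with $\zeta\in K_v$. For $\eta\in K_v$, the map $bxV_\eta$ takes values in $H'$, and (a) gives
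\[
U_sbxV_\eta=u_sxV_\eta\approx xu_sV_\eta=xbV_\eta\sigma_v(s)\approx bxV_\eta\sigma_v(s).
\]
Let $V_{\eta'}$ be the orthogonal projection of $bxV_\eta$ onto the invariant vectors. Then $\|\eta'\|\leq\|xV_\eta\|_2\leq 1$, and Lemma~\ref{L.reps}(2) implies
\begin{equation}\label{E.1}
xbV_\eta\approx bxV_\eta\approx V_{\eta'}.
\end{equation}

Next suppose that $\beta_v\eta=\eta$, so that $bV_\eta=V_\eta$. Then $\|\eta'\|\leq m_v$. By \eqref{E.1} we have $xV_\eta\approx V_{\eta'}$, and hence also $xV_\eta\approx bxV_\eta\approx bV_{\eta'}$. Using (b) we obtain
\[
xV_\eta\approx x^2V_\eta\approx xbV_{\eta'}.
\]
The last term has norm at most $m_v\|\eta'\|$. Therefore
\begin{equation}\label{E.2}
\|xV_\eta\|_2\leq m_v^2+o(1)\qquad\text{whenever }\beta_v\eta=\eta,
\end{equation}
where $o(1)$ is independent of $\eta$ and tends to zero as $v\to\infty$.

Now take $\eta\in K_{v^+}$, and let $\eta'\in K_{v^+}$ be as in \eqref{E.1}. Write $w=Wb$, where $W=\bigoplus_v\iota_v\otimes z_v$, and put $\zeta=z_v\beta_{v^+}\eta$. Then
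\[
V_{z_v\eta'}\,\iota_v=WV_{\eta'}\approx WbxV_\eta=wxV_\eta\approx xwV_\eta=xV_\zeta\,\iota_v .
\]
For every $T\colon\bbC^{d_v}\to H$ we have $\|T\iota_v\|_2=(d_v/d_{v^+})^{1/2}\|T\|_2\geq\frac14\|T\|_2$. It follows that $V_{z_v\eta'}\approx xV_\zeta$. Since $z_v$ is an isometry and $\beta_v\zeta=\zeta$, \eqref{E.2} gives $\|\eta'\|\leq m_v^2+o(1)$. Applying \eqref{E.1} and taking the supremum over $\eta$, we conclude that
\begin{equation}\label{E.3}
m_{v^+}\leq m_v^2+\delta_v,\qquad\text{where }\lim_v\delta_v=0.
\end{equation}

By (c) we have $\lim_n m_{(n,1)}=0$. Fix $n$ so large that $m_{(n,1)}\leq 1/2$ and $\delta_v\leq 1/4$ on the entire $n$-th row. Then \eqref{E.3} and induction show that $m_{(n,k)}\leq 1/2$ for all $k$. On the other hand, each $\beta_v$ fixes a unit vector, and so (d) implies $\lim_k m_{(n,k)}=1$. This is a contradiction.
\end{proof}

We now place a row system inside $A$. Since $A$ may have no projections, we use cones over matrix algebras. Since there may be very little room at infinity, the multiplicity spaces $K_v$ are allowed to shrink along each row.

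\begin{lemma}\label{L.build}
Let $h$ be a strictly positive element of $A$, and let $\pi$ be an irreducible representation of $A$ on $H$ such that $\pi(A)$ is non-unital. Then there are a row system on $H$ and contractions $e_v$, $u_{s,v}$ and $w_v$ in $A$, for $v\in I$ and $s\in S$, with the following properties.
\begin{enumerate}
\item $e_v=f_v(h)$, where the $f_v\colon[0,\infty)\to[0,1]$ are continuous functions with pairwise disjoint compact supports in $(0,\infty)$, and $\lim_v\max\supp f_v=0$.
\item $e_vu_{s,v}=u_{s,v}e_v=u_{s,v}$ and $e_vw_v=w_ve_{v^+}=w_v$.
\item $\pi(e_v)$ is the identity on $H_v$.
\item $\pi(u_{s,v})=\sigma_v(s)\otimes\beta_v$ and $\pi(w_v)=\iota_v\otimes z_v\beta_{v^+}$, these operators being extended by zero to $H$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $\pi(A)$ is non-unital, the nonzero spectrum of $\pi(h)$ accumulates at $0$. We can therefore choose functions as in (1) such that $f_v=1$ on an open interval containing at least $d_v$ points of this spectrum. The hereditary subalgebra
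\[
B_v=\{a\in A:e_va=ae_v=a\}
\]
then contains $d_v$ pairwise orthogonal positive elements outside $\ker\pi$. It acts irreducibly on the closure of $\pi(B_v)H$, and this space has dimension at least $d_v$.

We apply the usual proof of Glimm's lemma. By Kadison's transitivity theorem, the elements of $B_v$ that are reduced by a fixed $d_v$-dimensional subspace of this space form a subalgebra which maps onto $M_{d_v}$. The cone $C_0((0,1])\otimes M_{d_v}$ is projective (\cite[Theorem~10.2.1]{Lo}), so evaluation at $1$ lifts to a *-homomorphism $\psi$ from the cone into $B_v$. Clearly $\pi\circ\psi\neq 0$. The hereditary subalgebra generated by the range of $\psi$ has the form $M_{d_v}\otimes C_v$. Here $C_v$, identified with the upper left corner, is the hereditary subalgebra of $A$ generated by $\psi(\id\otimes e_{11})$. Thus $\pi(C_v)\neq 0$. Let $e^v_{ij}\in A^{**}$ be the corresponding matrix units.

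By recursion along each row we choose positive contractions $c_v\in C_v$ and elements $t_v\in A$ such that
\begin{enumerate}
\item[(i)] the hereditary subalgebra $C'_v=\{c\in C_v:c_vc=cc_v=c\}$ is not annihilated by $\pi$;
\item[(ii)] $t_v^*t_v=c_{v^+}^2$ and $t_vt_v^*\in C'_v$.
\end{enumerate}
Let $g(t)=\min(2t,1)$, and write $g(t)=tg_1(t)$ with $g_1$ continuous on $[0,\infty)$. At the beginning of a row, take a positive $y\in C_v$ with $\|\pi(y)\|=1$ and put $c_v=g(y)$. Then $(y-\frac12)_+$ witnesses (i). Suppose that $c_v$ has been chosen. As $\pi$ is irreducible, there is $y=cac'$ with $c\in C'_v$, $a\in A$, $c'\in C_{v^+}$ and $\|\pi(y)\|=1$. Put
\[
c_{v^+}=g(|y|),\qquad t_v=y\,g_1(|y|).
\]
Then $t_v^*t_v=c_{v^+}^2$ and $t_vt_v^*=g(|y^*|)^2\in C'_v$, while $(|y|-\frac12)_+$ witnesses (i) for $v^+$.

Define
\[
u_{s,v}=\sigma_v(s)\otimes c_v,\qquad w_v=\sum_{i=1}^{d_v}e^v_{i1}\,t_v\,e^{v^+}_{1i}.
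\]
The element $w_v$ belongs to $A$ because $t_v$ lies in the closed span of $C_vAC_{v^+}$. It is a contraction because $w_v^*w_v=\sum_{i\leq d_v}e_{ii}\otimes c_{v^+}^2$. Property (2) is clear.

Let $K_v$ be the closure of $\pi(c_v)H$, and let $\beta_v$ be the restriction of $\pi(c_v)$ to $K_v$. The matrix units identify the closure $H_v$ of $\pi(1\otimes c_v)H$ with $\bbC^{d_v}\otimes K_v$. Since $1\otimes c_v\in B_v$, property (3) holds and the spaces $H_v$ are pairwise orthogonal. By (ii), $\pi(t_v)$ has polar decomposition $z_v\pi(c_{v^+})$, where $z_v$ is an isometry on $K_{v^+}$ and $\pi(c_v)z_v=z_v$. In particular its range is included in $K_v$. This is a row system for which (4) holds.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}]
Apply Lemma~\ref{L.build} to a strictly positive element $h$ and an irreducible representation $\pi$ with non-unital image. Consider any one of the families $(e_v)$, $(u_{s,v})$ and $(w_v)$. Its members have pairwise orthogonal left supports and pairwise orthogonal right supports, so its finite subsums are contractions. By (1) and (2) of the lemma, the product of such a subsum with $h$, on either side, is small as soon as the subsum avoids a large finite set of indices. Hence every subsum converges strictly in $M(A)$. Let
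\[
u_s=\sum_vu_{s,v},\quad w=\sum_vw_v,\quad a_0=\sum_nu_{1,(n,1)},\quad a_n=\sum_ku_{1,(n,k)},
\]
and let $b=u_1$. The extension of $\pi$ to $M(A)$ sends these multipliers to the operators of the same name. Regard $\bft(x)$ as a type over $Q(A)$, with the images of these multipliers as parameters. It is countable and has degree two.

For $N\in\bbN$ let $x_N$ be the sum of $e_v$ over the first $N$ rows. It acts as a two-sided identity on $u_{s,v}$ and $w_v$ when $v$ is in one of these rows, and it annihilates them otherwise. So $x_N$ satisfies (a), (b), and the first $N$ conditions in (d) already in $M(A)$. Moreover $x_Na_0=\sum_{n\leq N}u_{1,(n,1)}$ belongs to $A$, and thus (c) holds in $Q(A)$. This shows that $\bft$ is consistent.

Suppose that $\bft$ is realized, and lift the realization to a contraction $x\in M(A)$. The left-hand sides of the conditions then belong to $A$. For every $a\in A$ we have $\|\pi(a)|_{H_v}\|\leq\|ae_v\|$, which tends to zero because $Ah$ is dense in $A$. Thus $\pi(x)$ contradicts Lemma~\ref{L.omit}.

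Finally, a simple algebra is its own primitive quotient, and every nonzero quotient of a stable algebra is stable and therefore non-unital.
\end{proof}

For a nonzero unital \cstar-algebra $B$, the map $T\mapsto 1\otimes T$ induces a unital embedding of the Calkin algebra $Q(\cK)$ into $Q(B\otimes\cK)$. When $B=\cO_2$, both $K$-groups of the latter algebra are zero. The following therefore gives a precise sense in which \cite[Question~5.1]{FaHa} has a negative answer.

\begin{proposition}\label{P.Calkin}
There is a countable consistent degree-2 type over the Calkin algebra that is not realized in $Q(B\otimes\cK)$ for any nonzero unital \cstar-algebra $B$.
\end{proposition}

\begin{proof}
Take the row system on $H=\bigoplus_v\bbC^{d_v}$ with $K_v=\bbC$ and $\beta_v=z_v=1$. The projections $a_1+\dots+a_N$ show that $\bft$ is consistent over $Q(\cK)$. Represent $B$ unitally on a Hilbert space $K$, and hence $M(B\otimes\cK)$ on $K\otimes H$. The amplified parameters come from a row system in which $K_v=K$ for all $v$, and every element of $B\otimes\cK$ is negligible for this system. Now apply Lemma~\ref{L.omit}.
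\end{proof}

In the commutative case the rows are replaced by \emph{rays}, that is, closed subsets homeomorphic to $[0,\infty)$. The work lies in finding infinitely many disjoint ones, and for this we combine two classical results. The first is the $n$-Beinsatz of Menger and N\"obeling (\cite{No}; see also \cite[\S 51]{Ku}). It states that if a point of a locally connected metrizable continuum does not have arbitrarily small open neighbourhoods with fewer than $k$ boundary points, then it is the endpoint of $k$ arcs that are otherwise disjoint. The second is Halin's theorem that a graph with $k$ pairwise disjoint one-way infinite paths for every $k$ has infinitely many pairwise disjoint such paths (\cite{Ha}).

\begin{lemma}\label{L.rays}
If $X$ is as in Theorem~\ref{T2} and fails condition \textup{(3)}, then $X$ contains an infinite, locally finite family of pairwise disjoint rays.
\end{lemma}

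\begin{proof}
The components of $X$ are clopen, and there are countably many of them. The one-point compactification of a non-compact component is a locally connected metrizable continuum, so each such component contains a ray. If there are infinitely many non-compact components, we are done. Otherwise one of them fails (3), and we may assume that $X$ is connected.

The failure of (3) says that the $n$-Beinsatz applies at the point at infinity for every $k$. Thus for every $k$ there is a family $\cR_k$ of $k$ pairwise disjoint rays. After discarding initial segments, we may assume that $\bigcup_k\cR_k$ is locally finite. Rays from different families may intersect badly, so we move them into a common graph. By a \emph{graph} in $X$ we mean the union of a locally finite family of arcs, called edges, any two of which meet only in common endpoints.

Let $G$ be a graph, $R$ a ray, and $U$ an open set containing $R$. We claim that $G$ extends to a graph $G'\subseteq G\cup R$ that has a ray inside $U$. Subdivide the edges that meet $R$, so that afterwards each edge meeting $R$ is included in $U$. Now travel along $R$ by the following rule. If the current point lies on an edge that $R$ meets again later, jump to the last point of $R$ on that edge. Otherwise $R$ avoids $G$ immediately after the current point, and we follow $R$ until it next meets $G$, or forever if it never does.

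No edge is used for two jumps, and a compact part of $R$ meets only finitely many edges. Hence each compact part of $R$ is passed in finitely many steps. Adding the parts of $R$ that were followed to $G$, and subdividing, we obtain a graph $G'$. These parts and the edges used for jumps form an infinite connected subgraph inside $U$, and by K\"onig's lemma it contains a ray. This proves the claim.

Starting with the empty graph, apply the claim successively to all members of $\bigcup_k\cR_k$, using pairwise disjoint open sets for the members of each $\cR_k$. By local finiteness, each compact set receives new edges only finitely often, and each edge is subdivided only finitely often. The union is therefore a graph, and it has $k$ pairwise disjoint rays for every $k$. By Halin's theorem it has infinitely many pairwise disjoint rays. They form a locally finite family because the edges do.
\end{proof}

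\begin{proof}[Proof of Theorem~\ref{T2}]
That (3) implies (1) is proved in \cite{FaSh}, and (1) trivially implies (2). Assume that (3) fails, and let $R_n$, for $n\in\bbN$, be rays as in Lemma~\ref{L.rays}. Since $X$ is metrizable, they have pairwise disjoint open neighbourhoods $U_n$ that form a locally finite family. Choose continuous functions $e_n,a_n,c_n\colon X\to[0,1]$, supported in $U_n$, such that
\begin{itemize}
\item $a_n=1$ on $R_n$ and $e_na_n=a_n$;
\item $c_n\leq a_n$, $c_n$ has compact support, and $c_n=1$ at the origin of $R_n$.
\end{itemize}
Let $b=\sum_na_n$ and $a_0=\sum_nc_n$, and consider the type over $Q(C_0(X))$ that consists of (b), (c) and (d). The functions $e_1+\dots+e_N$ show that it is consistent.

Suppose that $x\in C_b(X)$ realizes it modulo $C_0(X)$. Every compact set misses $R_n$ for all large $n$. So for some $n$ we have $|x^2-x|<1/4$ on all of $R_n$ and $|x|<1/2$ at its origin. By (d), $x$ tends to $1$ along $R_n$. Hence $x=\frac12+i\lambda$ for a real $\lambda$ at some point of $R_n$. At this point $|x^2-x|=\frac14+\lambda^2$, a contradiction. Thus (2) fails.
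\end{proof}

To refute homogeneity we need, as in \cite{FaHi}, two sequences of parameters that are conjugate on every finite initial segment. In a manifold they are obtained by sliding along finitely many of the rays.

\begin{proof}[Proof of Theorem~\ref{T3}]
Let $D$ be the closed unit ball of $\bbR^{\dim X-1}$. A tubular neighbourhood of a properly embedded smooth ray provides a closed subset of $X$ of the form $[0,\infty)\times D$ in which the points $(t,y)$ with $t>0$ and $|y|<1$ form an open subset of $X$. Choose pairwise disjoint closed balls $D_n$ in the interior of $D$, and let $T_n=[n,\infty)\times D_n$. These tubes are pairwise disjoint and form a locally finite family. Reparametrize each $T_n$ as $[0,\infty)\times D$, with coordinates $(t,y)$, and put
\begin{align*}
\varphi(t,y)&=\min(t,1)\,\min(2-2|y|,1),\\
\rho(t,y)&=\min((t-1)_+,1)\,(1-2|y|)_+.
\end{align*}
Both functions vanish on the frontier of the tube, and $\varphi=1$ wherever $\rho\neq 0$.

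Define elements of $C_b(X)$, equal to zero off the tubes, as follows. On every tube let
\[
b=\rho,\qquad u=\rho e^{2\pi it},\qquad a_0=\rho\,(1-|t-2|)_+,\qquad v_0=a_0e^{\pi it}.
\]
For $n\in\bbN$ let $a_n=\rho$ and $v_n=\rho e^{\pi it}$ on $T_n$, and let both be zero elsewhere. Consider the two sequences
\[
\bar c^{\,\pm}=(b,\,u,\,a_0,\,v_0,\,a_1,\,\pm v_1,\,a_2,\,\pm v_2,\dots)
\]
in $Q(C_0(X))$.

Let $\theta_N$ be the homeomorphism of $X$ given by $(t,y)\mapsto(t+\varphi(t,y),y)$ on $T_1,\dots,T_N$ and by the identity elsewhere. Modulo compactly supported functions, composition with $\theta_N$ fixes $b$, $u$, $a_0$, $v_0$ and every $a_n$, and it sends $v_n$ to $-v_n$ for $1\leq n\leq N$. Every finite initial segment of $\bar c^{\,+}$ is therefore carried to the corresponding segment of $\bar c^{\,-}$ by an automorphism of the corona. Since a formula has only finitely many free variables, the two sequences have the same type.

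The function that equals $\varphi e^{\pi it}$ on each tube, and zero elsewhere, satisfies
\[
x^2b=u,\qquad xa_0=v_0,\qquad xa_n=v_n\quad(n\in\bbN).
\]
If the corona were countably homogeneous, then some $x\in C_b(X)$ would satisfy these equations modulo $C_0(X)$, with $-v_n$ in place of $v_n$ for all $n\in\bbN$. On $T_n$ put $f_n(t)=x(t,0)e^{-\pi it}$, for $t\geq 2$. For large $n$, the first two equations give $|f_n^2-1|<1$ on $[2,\infty)$ and $|f_n(2)-1|<1$. The third gives $\lim_{t\to\infty}f_n(t)=-1$. So $f_n$ takes a purely imaginary value, and there $|f_n^2-1|\geq 1$. This contradiction completes the proof.
\end{proof}

We end with two cases that these arguments do not reach. First, we have no characterization of countable saturation for noncommutative algebras all of whose primitive quotients are unital. This class contains $C_0([0,\infty),B)$ for every unital $B$, and Theorem~\ref{T2} suggests that saturation should require the algebra to have finite-dimensional cross-sections of bounded size near infinity. Second, Theorem~\ref{T1} has no counterpart here for homogeneity. The representations $\sigma_v$ were chosen to be inequivalent, and this rules out sliding along a row as in the proof of Theorem~\ref{T3}. In particular, we do not know whether $Q(\cO_2\otimes\cK)$ is countably homogeneous.

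\end{document}
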